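\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\EQ}{\mathcal{EQ}^{\subseteq}}
\newcommand{\KEQ}{K\text{-}\mathcal{EQ}^{\subseteq}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\tet}[2]{\mathfrak{t}(#1,#2)}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Sync}{\mathrm{Sync}}
\newcommand{\restr}{\mathord{\upharpoonright}}

\title{The Guarded Fragment with Nested Equivalences:\\ A Short Proof}
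\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiuk proved that satisfiability for the equality-free Guarded Fragment with nested equivalence relations is \Tower-complete.
With $K$ such relations it is $(K{+}2)$-\ExpTime-complete, and it becomes $(K{+}1)$-\ExpTime-complete if there are no constants or if the number of variables is fixed and at least three.
We give a short, self-contained proof of all these statements and of the accompanying bounds on finite models.
The upper bounds follow from one satisfiability criterion, which treats all the equivalences at once, and one model construction, which produces a finite model directly.
The lower bounds follow from repeated use of one three-variable axiom.
\end{abstract}

\section{Introduction}

Data are often grouped at several scales at once.
The measurements of an experiment, for instance, are grouped into runs, the runs into sessions, and the sessions into campaigns.
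In a relational structure such a grouping is a chain $E_1\subseteq E_2\subseteq\cdots$ of \emph{nested} equivalence relations.
Neither the Two-Variable Fragment nor the Guarded Fragment of first-order logic can express transitivity.
The chain therefore has to be built into the semantics, and one wants to know what this costs.

\paragraph{Previous work.}
With two variables, nested equivalences were studied by Bj\"orklund and Boja\'nczyk~\cite{BB07} and by Fiuk, Kiero\'nski, and Michielini~\cite{FKM25}.
For the Guarded Fragment the question was settled by Fiuk~\cite{Fiu26a}.
With equality, a single equivalence already gives undecidability.
Without equality, the logic has the finite model property, and each further equivalence costs exactly one exponential.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{Fiu26a}.
Theorems~\ref{thm:lower}--\ref{thm:main} below are Fiuk's, and only the proofs are new.

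\paragraph{Guarded Fragment.}
Throughout, formulas may contain constants, but contain neither equality nor function symbols of positive arity.

\begin{definition}[\cite{ABN98}]
The \emph{Guarded Fragment} $\GF$ is the least set of formulas that contains the atoms, is closed under Boolean connectives, and contains, for every $\psi\in\GF$,
\begin{itemize}
\item $\exists x\,\psi$ and $\forall x\,\psi$, if $\psi$ has no free variable other than $x$;
\item $\exists\bar y\,(\gamma\wedge\psi)$ and $\forall\bar y\,(\gamma\to\psi)$, if $\gamma$ is an atom (the \emph{guard}) in which the variables $\bar y$ and all free variables of $\psi$ occur.
\end{itemize}
\end{definition}

\paragraph{Nested equivalences.}
In the logic $\GF[\KEQ]$, the binary symbols $E_1,\dots,E_K$ must be interpreted as equivalence relations with $E_1\subseteq\dots\subseteq E_K$.
All other symbols are unconstrained.
The union of these logics over all $K$ is $\GF[\EQ]$.
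A superscript, as in $\GF^3$, bounds the number of variables.

\paragraph{Lower bound.}
Hardness rests on towers of binary counters.
In~\cite{Fiu26a}, each level of the tower comes with exact definitions of successor and equality between counter values.
We need neither definition.
It is enough that successor edges are correct where they are present, and that one auxiliary relation never joins equal values.
Both properties, and also the transitions of a Turing machine, come from a single axiom which moves a pair of elements forward in lockstep.

\begin{theorem}\label{thm:lower}
Let $K\ge1$.
Satisfiability is $(K{+}1)$-\ExpTime-hard for constant-free $\GF^3[\KEQ]$, and $(K{+}2)$-\ExpTime-hard for $\GF[\KEQ]$.
For constant-free $\GF^3[\EQ]$ it is \Tower-hard.
\end{theorem}

\paragraph{Upper bound.}
The proof in~\cite{Fiu26a} has several stages.
An infinite model construction bounds the number of $E_1$-classes in an $E_2$-class.
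This allows the equivalences to be removed one at a time, using succinct counters when constants are present.
The case $K=1$ is decided by a criterion that needs a second infinite construction.
Finite models are then imported from the Triguarded Fragment~\cite{KR21}.

We replace all these stages by one criterion.
We fix in advance a finite set of \emph{addresses}, which already carries $K$ nested equivalences, and consider small structures made of addresses.
Every model yields a set of such structures with two closure properties.
Conversely, every set with these properties yields a finite model, by independent random choices.
The sentence is never rewritten after it has been put in normal form, and the different fragments are distinguished only in the final count.

\begin{theorem}\label{thm:fmp}
The logic $\GF[\EQ]$ has the finite model property.
For each $K\ge1$, every satisfiable sentence of $\GF[\KEQ]$ has a model whose size is $(K{+}2)$-exponential in the length of the sentence.
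Without constants, or with a fixed number of variables, $(K{+}1)$-exponential size suffices.
\end{theorem}

\begin{theorem}\label{thm:main}
Satisfiability for $\GF[\EQ]$ is \Tower-complete.
For each $K\ge1$, satisfiability is
\begin{itemize}
\item $(K{+}2)$-\ExpTime-complete for $\GF[\KEQ]$;
\item $(K{+}1)$-\ExpTime-complete for constant-free $\GF[\KEQ]$;
\item $(K{+}1)$-\ExpTime-complete for $\GF^m[\KEQ]$, for every fixed $m\ge3$.
\end{itemize}
\end{theorem}

\subsection{Overview of Technical Sections}

Section~\ref{sec:prelim} fixes notation and states the one external result that we use.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:upper}, which is independent of it, proves Theorem~\ref{thm:fmp} and the upper bounds of Theorem~\ref{thm:main}.
Section~\ref{sec:related} records where the ingredients come from, and Section~\ref{sec:remarks} contains closing remarks.

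\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\Z_N=\{0,\dots,N-1\}$, the latter with addition modulo $N$.
Let $\tet0n=n$ and $\tet{k+1}n=2^{\tet kn}$.
A quantity is \emph{$k$-exponential} in $n$ if it is at most $\tet k{p(n)}$ for a fixed polynomial $p$.

\paragraph{First-Order Logic.}
The length $|\phi|$ is the number of symbol occurrences in $\phi$.
Relation symbols may have arity zero, distinct constants may have the same value, and $\oplus$ is exclusive disjunction.
The structure $\fA$ has domain $A$, and $\fA\restr Y$ is its substructure on $Y$.
When $K$ is not fixed, we renumber the symbols $E_k$ that occur in $\phi$ consecutively, so that $1\le K\le|\phi|$ may be assumed.

\paragraph{Complexity.}
We use the theorem of Chandra, Kozen, and Stockmeyer~\cite{CKS81} that, for $d\ge1$, the class $(d{+}1)$-\ExpTime{} consists of the languages accepted by alternating Turing machines in $d$-exponential space.
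The class \Tower{} consists of the languages decidable in time $\tet{e(n)}1$ for some elementary function $e$.
Hardness for \Tower{} refers to elementary reductions~\cite{Sch16}.

\section{Non-Elementary Lower Bound}\label{sec:lower}

Fix $K\ge1$ and $\ell\ge2$, and put $N_k=\tet k\ell$.
We first make every $E_k$-class spell a cyclic word of length $N_k$.
For $k<K$ this word is read as a number, which serves as a position at level $k+1$.
For $k=K$ it is read as a machine configuration.

\subsection{Implementing Large Counters}\label{sec:counters}

\paragraph{Signature.}
Each level $k\in[K]$ has binary symbols $S_k$ (successor) and $D_k$ (different positions), a unary symbol $L_k$ (last position), and a finite set $\cP_k$ of unary symbols.
For $k<K$ we take $\cP_k=\{B_k,C_k\}$ (bit and carry).
The set $\cP_K$ is chosen in Section~\ref{sec:machine}.
A ternary symbol $G$ serves only as a guard.

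\paragraph{Interpretation.}
A \emph{position function for level $k$} in a structure $\fA$ is a map $\nu_k\colon A\to\Z_{N_k}$ such that, for all $a,b\in A$,
\[
 S_k(a,b)\ \Longrightarrow\ \nu_k(b)=\nu_k(a)+1,
 \qquad\qquad
 L_k(a)\ \Longleftrightarrow\ \nu_k(a)=N_k-1 .
\]
The first condition is only an implication.

\paragraph{Lockstep.}
For a binary symbol $R$ and a formula $\theta(x,y)\in\GF^3$, let $\Step_k(R,\theta)$ be the $\GF^3$-sentence
\[
 \forall x,y\,\Big(R(x,y)\to\theta(x,y)\wedge
 \exists z\,\big(G(x,y,z)\wedge S_k(x,z)\wedge
 \exists x\,(G(x,y,z)\wedge S_k(y,x)\wedge R(z,x))\big)\Big).
\]
It implies that every pair $(a,b)$ in $R$ satisfies $\theta$, and that $R$ also contains a pair $(a',b')$ with $S_k(a,a')$ and $S_k(b,b')$.
If $G$ is the full relation, it says exactly this.
We abbreviate
\[
 \Sync_k(R,\theta):=\Step_k\big(R,\ \theta\wedge(L_k(x)\leftrightarrow L_k(y))\big).
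\]
For every $k\in[K]$ we take the axioms
\begin{gather}
 \forall x\,\exists y\,S_k(x,y)\ \wedge\ \forall x,y\,\big(S_k(x,y)\to xE_ky\big),\label{ax:succ}\\
 \Step_k\big(D_k,\ \neg(L_k(x)\wedge L_k(y))\big),\label{ax:diff}\\
 \forall x,y\,\Big(xE_ky\to\Big(D_k(x,y)\vee\bigwedge\nolimits_{P\in\cP_k}(P(x)\leftrightarrow P(y))\Big)\Big).\label{ax:word}
\end{gather}

\begin{lemma}\label{lem:words}
Let $\fA$ satisfy \eqref{ax:succ}--\eqref{ax:word} and have a position function for level $k$.
\begin{enumerate}
\item[(a)] Every $E_k$-class has elements at all $N_k$ positions, and its elements at any one position agree on $\cP_k$.
\item[(b)] Suppose that $\fA\models\Sync_k(R,\theta)$ and $R(a,b)$.
Then for every $i\in\Z_{N_k}$ there are $a'E_ka$ and $b'E_kb$, both at position $i$, that satisfy $\theta(a',b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following $S_k$ from any element visits all positions without leaving the $E_k$-class.
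Likewise, by iterating a sentence $\Step_k(R,\cdot)$ we can \emph{shift} a pair in $R$ by any $j\ge0$.
That is, we find a pair in $R$ whose two elements lie in the same $E_k$-classes as before and whose two positions are increased by $j$.

For (a), a pair in $D_k$ with equal positions could be shifted to $(N_k-1,N_k-1)$, contradicting~\eqref{ax:diff}.
So $D_k$ contains no such pair, and~\eqref{ax:word} gives the agreement.

For (b), shift $(a,b)$ until its first element is at position $N_k-1$.
Both elements then satisfy $L_k$, so their positions are equal.
Now shift the pair on to position $i$.
\end{proof}

By part (a), it makes sense to say that a symbol of $\cP_k$ holds \emph{at position $i$} of an $E_k$-class.

\paragraph{Base conjunct.}
Level $1$ uses unary symbols $V_0,\dots,V_{\ell-1}$ and the axiom
\begin{equation}\label{ax:base}
\begin{split}
 &\forall x,y\,\Big(S_1(x,y)\to\bigwedge\nolimits_{i<\ell}\Big(V_i(y)\leftrightarrow\Big(V_i(x)\oplus\bigwedge\nolimits_{j<i}V_j(x)\Big)\Big)\Big)\\
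 &\qquad\wedge\ \forall x\,\Big(L_1(x)\leftrightarrow\bigwedge\nolimits_{i<\ell}V_i(x)\Big).
\end{split}
\end{equation}
Adding $1$ modulo $2^\ell$ flips a bit exactly when all lower bits are $1$.
Hence the number with bits $V_i(a)$, bit $0$ being the least significant, defines a position function for level $1$.

\paragraph{Inductive conjuncts.}
For every $k<K$ we take the axioms
\begin{gather}
 \forall x,y\,\Big(S_k(x,y)\to\big(C_k(y)\leftrightarrow\big(L_k(x)\vee(B_k(x)\wedge C_k(x))\big)\big)\Big),\label{ax:carry}\\
 \Sync_k\big(S_{k+1},\ B_k(y)\leftrightarrow(B_k(x)\oplus C_k(x))\big),\label{ax:inc}\\
 \forall x\,\big(L_{k+1}(x)\leftrightarrow\forall y\,(xE_ky\to B_k(y))\big).\label{ax:last}
\end{gather}

\begin{lemma}\label{lem:counters}
If a model of \eqref{ax:succ}--\eqref{ax:word} and \eqref{ax:carry}--\eqref{ax:last} has a position function for level $1$, then it has one for every level $k\in[K]$.
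\end{lemma}

\begin{proof}
Given $\nu_k$ with $k<K$, let $\nu_{k+1}(a)<2^{N_k}$ be the number whose $i$-th bit is $1$ iff $B_k$ holds at position $i$ of the $E_k$-class of $a$.
Apply~\eqref{ax:carry} to an element at position $i-1$ and one of its successors.
By induction on $i$, starting with $i=0$ (where the former element satisfies $L_k$), we see that $C_k$ holds at position $i$ iff all bits below $i$ are $1$.
Hence, by~\eqref{ax:inc} and Lemma~\ref{lem:words}(b), $S_{k+1}(a,b)$ implies $\nu_{k+1}(b)=\nu_{k+1}(a)+1$.
By~\eqref{ax:last}, $L_{k+1}(a)$ holds iff all bits of $\nu_{k+1}(a)$ are $1$.
\end{proof}

\subsection{Complexity Lower Bound}\label{sec:machine}

\paragraph{Alternating machines.}
Let $\mathbf M$ be a one-tape alternating machine that, started on a blank tape, halts on every branch and visits at most $N_K$ cells.
We assume that every non-halting configuration has a first and a second successor.
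These conventions lose nothing, since an input can be written by the first steps of the machine and halting can be enforced by a clock.

We close the tape into a cycle.
A configuration is then a word $u\colon\Z_{N_K}\to\Gamma$ with exactly one \emph{head letter}, which records the state and the scanned symbol.
The initial configuration has a head letter $\iota$ at position $N_K-1$ and the blank $\Box$ elsewhere.
From $\mathbf M$ one computes maps $f_1,f_2\colon\Gamma^3\to\Gamma$ such that the $d$-th successor of $u$ has the letter $f_d(u_{i-1},u_i,u_{i+1})$ at position~$i$.

\paragraph{Axioms.}
Put $\cP_K=\{P_\alpha\mid\alpha\in\Gamma\}$, and let $T_1,T_2$ be binary symbols.
For $\bar\alpha\in\Gamma^3$ define
\[
 W_{\bar\alpha}(x):=\exists z\,\big(S_K(z,x)\wedge P_{\alpha_1}(z)\big)\wedge P_{\alpha_2}(x)\wedge\exists z\,\big(S_K(x,z)\wedge P_{\alpha_3}(z)\big).
\]
For a head letter $\alpha$, let $\omega_\alpha(x)$ be
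\[
 \top,\qquad\bot,\qquad\exists y\,T_1(x,y)\vee\exists y\,T_2(x,y),\qquad\text{or}\qquad\exists y\,T_1(x,y)\wedge\exists y\,T_2(x,y),
\]
according to whether its state is accepting, rejecting, existential, or universal.
The remaining axioms are
\begin{gather}
 \forall x\,\bigvee\nolimits_{\alpha\in\Gamma}\Big(P_\alpha(x)\wedge\bigwedge\nolimits_{\beta\ne\alpha}\neg P_\beta(x)\Big),\label{ax:letter}\\
 \exists x\,\forall y\,\Big(xE_Ky\to\big((L_K(y)\wedge P_\iota(y))\vee(\neg L_K(y)\wedge P_\Box(y))\big)\Big),\label{ax:init}\\
 \Sync_K\Big(T_d,\ \bigvee\nolimits_{\bar\alpha\in\Gamma^3}\big(W_{\bar\alpha}(x)\wedge P_{f_d(\bar\alpha)}(y)\big)\Big)\quad\text{for }d=1,2,\label{ax:trans}\\
 \forall x\,\big(P_\alpha(x)\to\omega_\alpha(x)\big)\quad\text{for every head letter }\alpha.\label{ax:acc}
\end{gather}
Let $\Phi$ be the conjunction of \eqref{ax:succ}--\eqref{ax:acc}.
It is a constant-free sentence of $\GF^3[\KEQ]$, computable in time polynomial in $K$, $\ell$, and the size of $\mathbf M$.

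\begin{lemma}\label{lem:reduction}
The sentence $\Phi$ is satisfiable iff $\mathbf M$ accepts.
\end{lemma}

\begin{proof}
Let $\fA\models\Phi$.
By Lemmas~\ref{lem:words} and~\ref{lem:counters} and by~\eqref{ax:letter}, every $E_K$-class spells a word $\Z_{N_K}\to\Gamma$.
Suppose that the class of $a$ spells a non-halting configuration $u$, and that $T_d(a,b)$ holds.
An element of this class at position $i$ can satisfy $W_{\bar\alpha}$ only for $\bar\alpha=(u_{i-1},u_i,u_{i+1})$.
So, by~\eqref{ax:trans} and Lemma~\ref{lem:words}(b), the class of $b$ spells the $d$-th successor of $u$.
Now apply~\eqref{ax:acc} at the head position.
By induction on the height of the computation tree below $u$, every reachable configuration $u$ that is spelled by a class leads to acceptance.
By~\eqref{ax:init}, the initial configuration is one of them.

Conversely, suppose that $\mathbf M$ accepts, and let $\mathit{Acc}$ be the set of reachable configurations that lead to acceptance.
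We define a model on $\Z_{N_1}\times\dots\times\Z_{N_K}\times\mathit{Acc}$, writing its elements as $(i_1,\dots,i_K,u)$.
\begin{itemize}
\item $E_k$ relates the tuples that agree in all coordinates after the $k$-th, and $D_k$ relates those $E_k$-related tuples that differ in the $k$-th. The relation $G$ is full.
\item $S_k$ adds $1$ to $i_k$. The relation $T_d$ replaces $u$ by its $d$-th successor, provided that this exists and lies in $\mathit{Acc}$. Neither changes any other coordinate.
\item $L_k$ says that $i_k=N_k-1$, and $V_j$ says that bit $j$ of $i_1$ is $1$.
\item $B_k$ says that bit $i_k$ of $i_{k+1}$ is $1$, and $C_k$ says that all lower bits of $i_{k+1}$ are $1$. Finally, $P_\alpha$ says that $u$ has the letter $\alpha$ at position $i_K$.
\end{itemize}
Adding $1$ to the $k$-th coordinate of both members of a pair preserves $D_k$, preserves $S_{k+1}$ when $k<K$, and preserves $T_1$ and $T_2$ when $k=K$.
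This supplies the witnesses required by \eqref{ax:diff}, \eqref{ax:inc}, and~\eqref{ax:trans}.
All other requirements are immediate from the definitions.
\end{proof}

Since $N_K=\tet K\ell$, Lemma~\ref{lem:reduction} gives a polynomial-time reduction from every language in alternating $K$-exponential space.
This proves $(K{+}1)$-\ExpTime-hardness.
For a language in \Tower{}, we can choose $K$ and $\ell$ elementary in the input length so that $N_K$ bounds the space used.
The reduction is then elementary, which proves \Tower-hardness.

\subsection{Lifting Lower Bound}

With constants and more variables we can take $\ell=2^n$, so that $N_K=\tet{K+1}n$.
Only axiom~\eqref{ax:base} becomes too long.
We introduce constants $0$ and $1$, and write $\langle i\rangle\in\{0,1\}^n$ for the binary expansion of $i<\ell$, most significant digit first.
The atom $V(x,\langle i\rangle)$ takes the role of $V_i(x)$.
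With new symbols $F$ (flip) and $H$, we replace~\eqref{ax:base} by
\begin{gather}
 \forall x,y\,\Big(S_1(x,y)\to H(x,y,0^n)\wedge F(x,0^n)\wedge\big(L_1(x)\leftrightarrow(V(x,1^n)\wedge F(x,1^n))\big)\Big),\label{ax:b1}\\
 \forall x,y,\bar z\,\Big(H(x,y,\bar z01^j)\to H(x,y,\bar z10^j)\wedge\big(F(x,\bar z10^j)\leftrightarrow(V(x,\bar z01^j)\wedge F(x,\bar z01^j))\big)\Big),\label{ax:b2}\\
 \forall x,y,\bar z\,\Big(H(x,y,\bar z)\to\big(V(y,\bar z)\leftrightarrow(V(x,\bar z)\oplus F(x,\bar z))\big)\Big).\label{ax:b3}
\end{gather}
Here~\eqref{ax:b2} is taken for each $0\le j<n$, with $\bar z$ of length $n-1-j$.
The total length is $O(n^2)$.

Suppose that $S_1(a,b)$ holds.
Consecutive expansions $\langle i\rangle$ and $\langle i+1\rangle$ have the form $\bar z01^j$ and $\bar z10^j$.
So \eqref{ax:b1} and~\eqref{ax:b2} show, by induction on $i$, that $H(a,b,\langle i\rangle)$ holds, and that $F(a,\langle i\rangle)$ holds iff $V(a,\langle i'\rangle)$ holds for all $i'<i$.
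Every element has an $S_1$-successor, so \eqref{ax:b1} and~\eqref{ax:b3} now yield~\eqref{ax:base} with $V(x,\langle i\rangle)$ in place of $V_i(x)$.

In the other direction, take the model built in Lemma~\ref{lem:reduction} and interpret $0$ and $1$ by any two distinct elements.
Let $V(a,\langle i\rangle)$ mean $V_i(a)$, let $F(a,\langle i\rangle)$ mean $\bigwedge_{i'<i}V_{i'}(a)$, and let $H(a,b,\langle i\rangle)$ mean $S_1(a,b)$.
Make all other atoms with these three symbols false.
Then \eqref{ax:b1}--\eqref{ax:b3} hold.

Thus Lemma~\ref{lem:reduction} remains true for the modified sentence, which simulates alternating $(K{+}1)$-exponential space.
This gives $(K{+}2)$-\ExpTime-hardness and completes the proof of Theorem~\ref{thm:lower}.

\section{Upper Bound}\label{sec:upper}

\subsection{Normal Form and Tiles}

A sentence is in \emph{normal form} if it is a conjunction of sentences
\begin{equation}\label{eq:nf}
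 \forall\bar x\,\big(\gamma(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y)\big),
\end{equation}
where $\gamma$ is an atom whose variables are exactly $\bar x$, the formula $\psi$ is quantifier-free, and $\bar y$ is non-empty.
We also require that each of $E_1,\dots,E_K$ occurs.

\begin{lemma}\label{lem:nf}
From a sentence $\phi_0$ of $\GF^m[\KEQ]$, where $m,K\ge1$, one can compute in polynomial time a normal-form sentence $\phi$ with the same constants and with at most $m$ distinct variables in each atom.
Every model of $\phi$ satisfies $\phi_0$, and every model of $\phi_0$ expands to a model of $\phi$.
\end{lemma}

\begin{proof}
Guard each unguarded quantifier on $x$ by $xE_1x$, and express $\forall$ through $\exists$.
While quantifiers remain, choose a subformula $\exists\bar y\,(\gamma\wedge\psi)$ with $\psi$ quantifier-free, and let $\bar x$ be its free variables.
Replace it by an atom $R(\bar x)$ with $R$ fresh, and record the two sentences
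\[
 \forall\bar x\,\big(R(\bar x)\to\exists\bar y\,(\gamma\wedge\psi)\big),
 \qquad
 \forall\bar x,\bar y\,\big(\gamma\to(\psi\to R(\bar x))\big).
\]
Together they say that $R(\bar x)$ is equivalent to the replaced formula.
In the end a quantifier-free sentence $\chi$ remains, and we record $\forall x\,(xE_kx\to\chi)$ for every $k\in[K]$.
Let $\phi$ be the conjunction of the recorded sentences, with a vacuous existential quantifier added where needed.
\end{proof}

From now on $\phi$ is in normal form, $n=|\phi|$, and $c$ is the number of constants in $\phi$.
Each atom of $\phi$ has at most $m$ distinct variables.
Note that $n\ge K$, that $n\ge c+2$, and that $n\ge c+|\bar x|+|\bar y|$ for every conjunct~\eqref{eq:nf}.

\paragraph{Addresses.}
Let $\Theta$ be the set of atoms obtained from atoms of $\phi$ by replacing each variable either by the fixed variable $x$ or by a constant.
Then
\begin{equation}\label{eq:theta}
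 |\Theta|\le n\,(c+1)^m .
\end{equation}
The \emph{colour} of an element of a structure is the set of atoms in $\Theta$ that it satisfies.
Define
\[
 H_0=2^{\Theta}\times[n],\qquad H_k=2^{H_{k-1}}\times[n]\quad\text{for }k\in[K].
\]
An \emph{address} is a tuple $(h_0,\dots,h_K)$ with $h_k=(s_k,i_k)\in H_k$, such that $h_{k-1}\in s_k$ for all $k\in[K]$.
Informally, $s_k$ lists the contents of an $E_k$-class, and $i_k$ tells apart classes with the same contents.
For addresses $p$ and $q$ we write $p\approx_kq$ if they have the same entries $h_k,\dots,h_K$.
The relations $\approx_k$ are nested equivalences, and $\approx_0$ is equality.

\paragraph{Tiles.}
A \emph{tile} is a structure $\fT$ over the signature of $\phi$ such that
\begin{itemize}
\item its domain is a non-empty set of at most $n$ addresses;
\item for $k\in[K]$, it interprets $E_k$ as the restriction of $\approx_k$;
\item the colour of each of its elements is the component $s_0$ of that element.
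\end{itemize}
Let $X$ be a set of addresses contained in two tiles.
The tiles \emph{agree on $X$} if they give each constant the same value, and give each atom of $\phi$ the same truth value whenever its variables are assigned elements of $X$ or values of constants.
Since an address determines its colour, we have:
\begin{equation}\label{eq:single}
 \text{tiles that agree on $\varnothing$ and both contain $p$ also agree on $\{p\}$.}
\end{equation}

\subsection{Satisfiability Criterion}

\begin{definition}
A \emph{certificate} is a non-empty set $\Omega$ of tiles, any two of which agree on $\varnothing$, such that every $\fT\in\Omega$ has the following two properties.
\begin{description}
\item[(W)] For every conjunct~\eqref{eq:nf} and every tuple $\bar p$ with $\fT\models\gamma(\bar p)$, some tile in $\Omega$ contains $\bar p$, agrees with $\fT$ on $\bar p$, and satisfies $\exists\bar y\,\psi(\bar p,\bar y)$.
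\item[(P)] For every $p$ in $\fT$ and every address $q\approx_Kp$, some tile in $\Omega$ contains both $p$ and $q$.
\end{description}
\end{definition}

We show that $\phi$ is satisfiable iff it has a certificate.
The next lemma gives one direction, and Lemma~\ref{lem:sound} gives the other.

\begin{lemma}\label{lem:complete}
If $\phi$ is satisfiable, then it has a certificate.
\end{lemma}

\begin{proof}
Let $\fA\models\phi$.
Write $E_0$ for the identity and $E_{K+1}$ for the universal relation on $A$.
The \emph{shape} of an $E_0$-class $\{a\}$ is the colour of $a$.
For $k\in[K]$, the shape of an $E_k$-class $X$ is
\[
 \{(s,i)\mid i\in[n]\text{ and $X$ includes at least $i$ different $E_{k-1}$-classes of shape $s$}\}\ \subseteq\ H_{k-1}.
\]
For $0\le k\le K$, the $E_k$-classes that have a given shape and lie in a given $E_{k+1}$-class form a \emph{family}.
A \emph{numbering} $\eta$ selects $\min(n,|\mathcal F|)$ members of each family $\mathcal F$ and labels them $1,2,\dots,\min(n,|\mathcal F|)$.
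An element $a$ is \emph{visible} if its classes at all levels $0,\dots,K$ are labelled.
In that case we let $\eta(a)=(h_0,\dots,h_K)$, where $h_k$ consists of the shape and the label of the $E_k$-class of $a$.
By the definition of shapes, $\eta(a)$ is an address.
Numberings have three properties.
\begin{enumerate}
\item[(i)] \emph{For visible $a,b$ and $0\le k\le K$, we have $aE_kb$ iff $\eta(a)\approx_k\eta(b)$.}

Indeed, inside a given $E_{j+1}$-class, a labelled $E_j$-class is determined by its shape and label.
Apply this for $j=K,K-1,\dots,k$.

\item[(ii)] \emph{If $a$ is visible and $q\approx_K\eta(a)$, then $q=\eta(b)$ for some visible $b$.}

Let $q=(h_0,\dots,h_K)$, and start from the $E_K$-class of $a$, whose shape and label are $h_K$.
Suppose that we have an $E_k$-class with shape and label $h_k$, where $k\ge1$.
Its shape contains $h_{k-1}=(s,i)$, so it includes at least $i$ different $E_{k-1}$-classes of shape $s$, and one of these has label $i$.
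Descending in this way, we reach the required class $\{b\}$.

\item[(iii)] \emph{For every numbering $\eta$ and every $Y\subseteq A$ with $|Y|\le n$, there is a numbering $\eta'$ that makes all of $Y$ visible and satisfies $\eta'(a)=\eta(a)$ for every $\eta$-visible $a\in Y$.}

Suppose that an unlabelled class $X$ meets $Y$.
Then its family has $n$ labelled members.
They are disjoint from each other and from $X$, so one of them misses $Y$.
Move the label of that class to $X$.
Repeat until every class that meets $Y$ is labelled.
\end{enumerate}

Let $C\subseteq A$ be the set of values of constants.
By (iii), we can fix a numbering under which $C$ is visible.
Call a numbering \emph{admissible} if it gives the elements of $C$ the same addresses as the fixed one.
Let $\eta$ be admissible, and let $Y\supseteq C$ be a non-empty set of at most $n$ visible elements.
By (i), $\eta$ is injective on $Y$, and the isomorphic copy $\eta(\fA\restr Y)$ is a tile.
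Let $\Omega$ consist of all tiles obtained in this way.
They agree on $\varnothing$, and by (iii) there is at least one.

Consider $\fT=\eta(\fA\restr Y)$ in $\Omega$.
For (W), suppose that $\fT\models\gamma(\eta(\bar a))$, and choose $\bar b$ with $\fA\models\psi(\bar a,\bar b)$.
Apply (iii) to $\eta$ and $Y'=C\cup\bar a\cup\bar b$.
The resulting numbering $\eta'$ is admissible and keeps the addresses of $\bar a$, so $\eta'(\fA\restr Y')$ is the required tile.
For (P), let $p=\eta(a)$ and $q\approx_Kp$.
By (ii), $q=\eta(b)$ for some $b$, and $\eta(\fA\restr(C\cup\{a,b\}))$ is the required tile.
\end{proof}

\subsection{Finite Model Property}

\begin{lemma}\label{lem:sound}
If $\Omega$ is a certificate, then $\phi$ has a model with at most $M^4$ elements, where $M=(n|\Omega|)^{4^n}$.
\end{lemma}

The model consists of many copies of each address.
Every small set of elements picks a tile at random, and copies facts from that tile if its subsets have made compatible picks.

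\paragraph{Domain.}
Let $Q$ be the set of addresses that occur in tiles of $\Omega$.
Put $B=Q\times[M^3]$, and let $\pi\colon B\to Q$ be the projection.
Since $|Q|\le n|\Omega|\le M$, we have $|B|\le M^4$.
A constant whose value in the tiles of $\Omega$ is $p$ gets the value $(p,1)$.
The elements of $B$ that are not values of constants are called \emph{unnamed}.

\paragraph{Random choice.}
A set $S$ of at most $2n$ unnamed elements is \emph{eligible} if some tile of $\Omega$ contains $\pi(S)$.
For each eligible $S$, choose one such tile $\fT_S$, uniformly and independently.

\begin{claim}\label{claim:ext}
With positive probability, the following holds for every set $S$ of at most $n$ unnamed elements and every $\fT\in\Omega$ that contains $\pi(S)$.
There is $j\ge2$ such that the set $Y_j=\operatorname{dom}(\fT)\times\{j\}\subseteq B$ is disjoint from $S$, and
\begin{equation}\label{eq:ext}
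 \fT_U=\fT\quad\text{for every $U\subseteq S\cup Y_j$ that meets $Y_j$.}
\end{equation}
\end{claim}

\begin{proof}
Note that $M\ge2^{4^n}\ge12n$.
Fix $S$ and $\fT$.
At least $M^3-1-n\ge M^3/2$ values $j\ge2$ make $Y_j$ disjoint from $S$.
For each of them, \eqref{eq:ext} concerns at most $4^n$ sets $U$, all eligible, and so holds with probability at least $|\Omega|^{-4^n}\ge1/M$.
No set $U$ is relevant to two of these values, so the events are independent.
The probability that they all fail is at most $(1-1/M)^{M^3/2}\le e^{-M^2/2}$.
The number of pairs $(S,\fT)$ is at most
\[
 (M^4+1)^n\,|\Omega|\le M^{6n}<e^{6nM}\le e^{M^2/2},
\]
and the union bound finishes the proof.
\end{proof}

Fix a choice of the tiles $\fT_S$ with the property in Claim~\ref{claim:ext}.

\paragraph{Model construction.}
An eligible set $S$ is \emph{coherent} if $\fT_U$ agrees with $\fT_S$ on $\pi(U)$ for every $U\subseteq S$.
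Subsets of coherent sets are coherent.
By~\eqref{eq:single}, every eligible set with at most two elements is coherent.
The \emph{support} of a tuple is the set of its unnamed entries.
We define the structure $\fB$ on $B$ as follows: for a relation symbol $R$ and a tuple $\bar b$ with support $S$,
\[
 \fB\models R(\bar b)\quad\Longleftrightarrow\quad S\text{ is coherent and }\fT_S\models R(\pi\bar b).
\]

\begin{claim}\label{claim:copy}
\leavevmode
\begin{enumerate}
\item[(a)] For $k\in[K]$, we have $\fB\models bE_kb'$ iff $\pi b\approx_k\pi b'$. In particular, $\fB$ interprets $E_1,\dots,E_K$ as nested equivalences.
\item[(b)] Let $S$ be coherent, let $\psi$ be a quantifier-free subformula of $\phi$, and let the support of $\bar b$ be included in $S$. Then $\fB\models\psi(\bar b)$ iff $\fT_S\models\psi(\pi\bar b)$.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), the implication from left to right holds because tiles interpret $E_k$ by $\approx_k$.
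Conversely, if $\pi b\approx_k\pi b'$, then $\pi b\approx_K\pi b'$, and by (P) some tile of $\Omega$ contains both addresses.
The support $S$ of $(b,b')$ is thus eligible, hence coherent, and $\fT_S$ relates the two addresses by $E_k$.

In (b), it suffices to consider an atom.
Its tuple of arguments has a support $U\subseteq S$, which is coherent.
By definition, the atom has the same truth value in $\fB$ as its projection has in $\fT_U$, and $\fT_U$ agrees with $\fT_S$ on $\pi(U)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Take a conjunct~\eqref{eq:nf} and a tuple $\bar b$ with $\fB\models\gamma(\bar b)$.
Every variable of $\bar x$ occurs in $\gamma$, so the support $S$ of $\bar b$ is coherent and $\fT_S\models\gamma(\pi\bar b)$.
By (W), there are a tile $\fT\in\Omega$ that agrees with $\fT_S$ on $\pi\bar b$, and a tuple $\bar q$ with $\fT\models\psi(\pi\bar b,\bar q)$.
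Let $j$ be given by Claim~\ref{claim:ext} for $S$ and $\fT$.

Then $\fT_{S\cup Y_j}=\fT$, and the set $S\cup Y_j$ is coherent.
Indeed, if a subset $U$ meets $Y_j$, then $\fT_U=\fT$.
Otherwise $U\subseteq S$, and on $\pi(U)$ the tile $\fT_U$ agrees with $\fT_S$ and hence with $\fT$.
Let $\bar b'$ be the tuple in $Y_j$ that projects to $\bar q$.
Claim~\ref{claim:copy}(b) gives $\fB\models\psi(\bar b,\bar b')$.
Together with Claim~\ref{claim:copy}(a), this shows that $\fB$ is a model of $\phi$.
\end{proof}

\subsection{Decision Procedure}

For each tile $\fT_0$ in turn, start with the set of all tiles that agree with $\fT_0$ on $\varnothing$.
As long as some tile violates (W) or (P) with respect to the current set, delete it.
Accept if, for some $\fT_0$, the final set is non-empty.

A non-empty final set is a certificate.
Conversely, let $\Omega$ be a certificate and let $\fT_0\in\Omega$.
Properties (W) and (P) only ask for the presence of tiles, so no member of $\Omega$ is ever deleted.
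By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the procedure therefore decides whether $\phi$ is satisfiable.

\begin{proof}[Proof of Theorems~\ref{thm:fmp} and~\ref{thm:main}]
By Lemma~\ref{lem:nf}, it suffices to consider $\phi$ as above.
Since $n2^r+n\le2^{r+n}$ for all $r\ge0$, induction on $k$ gives $|H_k|+n\le\tet{k+1}{|\Theta|+n}$.
Put $h=\tet{K+1}{|\Theta|+n}$.
There are at most $h^{n+1}$ addresses.
A set of at most $n$ addresses carries at most $n^n\,2^{n^{n+1}}$ structures over the signature of $\phi$.
Hence the number of tiles, the running time of the procedure, and the size $M^4$ of the model are all bounded by
\[
 h^{2^{O(n^2)}}\ \le\ \mathfrak t\big(K+1,\ |\Theta|+O(n^2)\big),
\]
with implied constants independent of $K$.
The inequality uses $\tet{K+1}r^{2^s}\le\tet{K+1}{r+s}$, which holds because $K\ge1$.

It remains to apply~\eqref{eq:theta}.
If $c=0$, or if $m$ is fixed, then $|\Theta|$ is polynomial in $n$ and the bound is $(K{+}1)$-exponential.
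In general $|\Theta|\le n^{n+1}$, and the bound is $\tet{K+2}{O(n^2)}$.
This proves Theorem~\ref{thm:fmp} and the upper bounds of Theorem~\ref{thm:main} for fixed $K$.
As $K\le n$, it also places satisfiability for $\GF[\EQ]$ in \Tower{}.
The matching lower bounds are given by Theorem~\ref{thm:lower}.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Shapes and elimination.}
The closest work is~\cite{Fiu26a}.
It already classifies $E_1$-classes by the $1$-types they realise, keeps boundedly many classes of each kind, and decides the case $K=1$ by eliminating labelled types.
Our shapes carry out this classification at all levels together.
Counting sibling subtrees up to a threshold is a standard method for trees of bounded height; see Gajarsk\'y and Hlin\v{e}n\'y~\cite{GH15}, and Jedelsk\'y~\cite{Jed26} for a version with boundedly many variables.
Elimination procedures go back to Pratt~\cite{Pra79}, and the normal form and condition (W) follow Gr\"adel's treatment of $\GF$~\cite{Gra99}.
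What we add is the use of concrete addresses in the tiles, together with the relabelling argument of Lemma~\ref{lem:complete}.
The equivalences of the final model are then fixed before any other fact is chosen.

\paragraph{Random models.}
The probabilistic method was applied to the G\"odel class by Gurevich and Shelah~\cite{GS83}, and to the Guarded and Triguarded Fragments by Fiuk~\cite{Fiu26b}.
Lemma~\ref{lem:sound} adapts the latter construction to a domain that projects onto addresses.

\paragraph{Counters.}
Towers of counters are due to Stockmeyer~\cite{Sto74}.
Storing them in nested equivalence classes, with bit and carry predicates, is the plan of~\cite{Fiu26a}.
That paper also uses dummy guards, and three-variable axioms that propagate a relation along successors.
Our change is to replace its exact successor and equality tests by Lemma~\ref{lem:words}.
Indexing bits by tuples of constants follows~\cite{RS18,Fiu26a}.

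\section{Concluding Remarks}\label{sec:remarks}

The upper bound uses each of its two restrictions in one identifiable place.
Nesting is used in Lemma~\ref{lem:complete}, where the classes must form a tree for an element to have an address.
The absence of equality is used in Claim~\ref{claim:copy}(b), where truth is transferred along the non-injective map $\pi$.
Neither restriction can be dropped: Fiuk~\cite{Fiu26a} shows that $\GF^3$ is undecidable with two unrelated equivalences, and also with one equivalence and equality.

\end{document}
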